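\documentclass[10pt,letterpaper]{article}
\usepackage[left=1in,right=1in,top=1.3in,bottom=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{noitemsep}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
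\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Splitting Brauer classes by curves of prescribed genus over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that a Brauer class over a global field is split by a curve of genus $g$ if and only if its index divides $2g-2$. For $g=1$ over number fields, this is a theorem of Antieau, Auel, and Scavia. More precisely, the degree $d$ and the genus $g$ of a nondegenerate curve in a Severi--Brauer variety of dimension $r\geq 3$ satisfy two congruences. We prove that these are the only constraints in the whole nonspecial range $d\geq g+r$, and also in a range that reaches Castelnuovo's bound up to an absolute constant factor.
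\end{abstract}

\section{Introduction}

\paragraph{Curves that split a Brauer class.}
In this paper, curves are smooth, projective, and geometrically connected. Let $k$ be a field and let $\alpha\in\Br(k)$. A curve $Y$ over $k$ \emph{splits} $\alpha$ if $\alpha_{k(Y)}=0$, that is, if $Y$ maps to a Severi--Brauer variety $X$ of class $\alpha$. The residue fields of the closed points of $Y$ then split $\alpha$. So if $Y$ has genus $g$, then
\begin{equation}\label{eq:genus}
\ind(\alpha)\mid \ind(Y)\mid 2g-2.
\end{equation}
If $Y$ is embedded in $X$ with geometric degree $d$, then also
\begin{equation}\label{eq:degree}
\ind(\alpha)\mid d+1-g;
\end{equation}
see Lemma~\ref{lem:necessary}. One may ask whether these well-known conditions are the only ones. For $g=1$, condition \eqref{eq:genus} is empty, and this is the question of Clark and Saltman whether every Brauer class is split by a genus $1$ curve. The embedded question is a twisted form of Halphen's problem on the degrees and genera of curves in projective space.

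\paragraph{Earlier work.}
Over any field, classes of index at most $5$ are split by genus $1$ curves, by Swets \cite{swets} and de Jong--Ho \cite{dejong-ho}. Antieau and Auel \cite{AA} treated many cyclic classes, and Reichstein and Scavia \cite{RS} found counterexamples over iterated Laurent series fields. Over $p$-adic fields the answer is known in every genus. Indeed, Clark \cite{clark} constructed curves of genus $g$ and index $I$ whenever $I\mid 2g-2$, and such a curve splits all classes of order dividing $I$, by Roquette and Lichtenbaum \cite{lichtenbaum}.

Our starting point is the theorem of Antieau, Auel, and Scavia \cite[Theorems 1.1 and 1.2]{AAS}: over a number field, each Severi--Brauer variety of dimension at least $2$ contains a twisted elliptic normal curve, so that each Brauer class is split in genus $1$. They apply Harari's fibration method, together with a theorem of Demeio on homogeneous spaces, to the Hilbert scheme of such curves, which is rationally connected.

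This approach is not available for large $g$, because the Hilbert scheme of nonspecial curves dominates the moduli space of curves. Nor is it enough to take covers. If $f\colon Y\to C$ is a cover of a genus $1$ curve that splits $\alpha$, then $g-1=-\deg f_*\OO_Y$ is divisible by $\ind(C)$, and hence by $\ind(\alpha)$. When $\ind(\alpha)$ is even, this misses at least half of the genera allowed by \eqref{eq:genus}.

\paragraph{Main results.}
We show that, over a global field, \eqref{eq:genus} is the only restriction on the genus.

\begin{theorem}\label{thm:genus}
Let $k$ be a global field, let $\alpha\in\Br(k)$, and let $g\geq 0$. Then $\alpha$ is split by a curve of genus $g$ over $k$ if and only if $\ind(\alpha)$ divides $2g-2$.
\end{theorem}

We deduce this from a statement about embedded curves. A curve $Y$ in a Severi--Brauer variety is \emph{nondegenerate} if, geometrically, it lies in no hyperplane. It is \emph{nonspecial} if, geometrically, $H^1(Y,\OO(1))=0$.

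\begin{theorem}\label{thm:embedded}
Let $X$ be a Severi--Brauer variety of dimension $r\geq 3$ and index $n$ over a global field. Let $d$ and $g\geq 0$ be integers such that
\begin{itemize}
\item[{\em (a)}] $d\geq g+r$, or
\item[{\em (b)}] $d\geq 2r$ and $g\leq d^2/(3600(r+1))$.
\end{itemize}
Then $X$ contains a nondegenerate curve of degree $d$ and genus $g$ if and only if $n\mid 2g-2$ and $n\mid d+1-g$. In case {\em (a)}, the curve can be chosen nonspecial.
\end{theorem}

Every nondegenerate nonspecial curve satisfies (a), so the theorem determines the degrees and genera of all such curves. Twisted elliptic normal curves are the case $(d,g)=(r+1,1)$; for $r=2$, see Corollary~\ref{cor:genus-one}. The range (b) is optimal up to the constant. Indeed, a nondegenerate curve with $d<2r$ satisfies (a) by Clifford's theorem, and Castelnuovo's bound gives $g\leq d^2/(2r-2)$ in all cases.

We can also prescribe the index of the curve and split several classes at once. A further necessary condition then appears.

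\begin{theorem}\label{thm:subgroup}
Let $k$ be a global field, let $B\subset\Br(k)$ be a finite subgroup, and let $g\geq 0$ and $I\geq 1$. Suppose that $B$ can be generated by seven elements, or that $g$ is sufficiently large in terms of $B$ and $I$. Then there is a curve of genus $g$ and index $I$ over $k$ that splits every element of $B$ if and only if
\[
I\mid 2g-2,\qquad I\cdot B=0,\qquad |(g-1)B|\leq 2.
\]
\end{theorem}

In particular, the curve in Theorem~\ref{thm:genus} can be taken to have the least possible index, namely $\ind(\alpha)$. We do not know whether Theorem~\ref{thm:subgroup} holds for all $B$ and $g$. This would imply that elliptic curves over $k$ have unbounded rank; see Remark~\ref{rem:rank}. We have not tried to optimize the numbers $3600$ and seven.

\paragraph{Proof sketch of Theorem~\ref{thm:genus}.}
Suppose that $n=\ind(\alpha)\geq 4$ is even and that $g\geq 2$; this is the main case. We use a double cover of a genus $1$ curve $C$ that does \emph{not} split $\alpha$. Choose a quadratic extension $K/k$ over which $\alpha$ has index $n/2$. We construct $C$ with a line bundle of degree $n/2$, in such a way that $C_K$ splits $\alpha_K$. Pushing forward a twisted line bundle from $C_K$ gives an $\alpha$-twisted vector bundle of rank $2$ on $C$. Its projectivization is a conic bundle over $C$ that splits $\alpha$, and it has smooth bisections of every genus $g\geq 2$ with $n/2\mid g-1$. For part (b) of Theorem~\ref{thm:embedded}, we blow up this surface.

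The curve $C$ is built as a torsor under an elliptic curve. At the places where $\alpha$ is ramified, we use explicit twists of Tate curves. Poitou--Tate duality yields a global torsor with these localizations, which has points at all other places except possibly one place $w$, inert in $K$. The reciprocity laws of $k$ and $K$ then force the required identities at $w$. The results of \cite{AAS} are not used.

Several of these ingredients have a history. Torsors with prescribed local behavior and auxiliary primes are a standard tool in the period-index problem; see Clark--Sharif \cite{CS} and Clark--Lacy \cite{CL}. Covers of genus $1$ curves were used to produce curves of given genus and index by Clark \cite{clark} and Sharif \cite{sharif}. Our bisections are twisted spectral curves, as used by de Jong \cite{dejong} following Artin. Filling a range of genera by sums of squares on a blown-up surface is the method of Gruson and Peskine \cite{GP}.

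Section~\ref{sec:surfaces} contains the geometry of ruled surfaces, and Section~\ref{sec:genus-one} the construction of $C$. Theorems~\ref{thm:genus} and~\ref{thm:embedded} are proved in Section~\ref{sec:embedded}, and Theorem~\ref{thm:subgroup} in Section~\ref{sec:subgroup}.

\paragraph{Notation.}
We write $k^s$ for a separable closure of $k$, and $\Gamma_k=\Gal(k^s/k)$. The index $\ind(Y)$ of a curve $Y$ is the least positive degree of a line bundle on $Y$. Projective bundles parametrize quotients. A \emph{general} member of a linear system is one in a suitable dense open subset over the algebraic closure. If $k$ is infinite, such a member can be chosen over $k$.

For a global field $k$, the \emph{support} of $\alpha\in\Br(k)$ is the set of places $v$ with $\inv_v(\alpha)\neq 0$. We use class field theory freely: a Brauer class is determined by its local invariants, the only relation among these is that their sum is zero, and its index equals its order. By weak approximation and Krasner's lemma, the completions of a separable extension of $k$ of given degree may be prescribed at finitely many places.

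\section{Twisted sheaves and ruled surfaces}\label{sec:surfaces}

\subsection{Preliminaries on twisted sheaves}

Let $Y$ be a smooth projective geometrically connected variety over a field $k$. There is an exact sequence
\begin{equation}\label{eq:delta}
0\longrightarrow\Pic(Y)\longrightarrow\Pic_{Y/k}(k)\xrightarrow{\ \delta_Y\ }\Br(k)\longrightarrow\Br(k(Y)).
\end{equation}
The map $\delta_Y$ vanishes if $Y(k)\neq\emptyset$. It commutes with field extensions, and with corestriction along finite separable extensions.

An \emph{$\alpha$-twisted sheaf} on $Y$ is a coherent sheaf of weight $1$ on the pullback to $Y$ of a $\Gm$-gerbe over $k$ of class $\alpha$; see \cite{lieblich}. It has an underlying ordinary sheaf on $Y_{k^s}$, to which the words rank, degree, semistable, and very ample refer. We need the following standard facts.
\begin{enumerate}[label=(T\arabic*)]
\item Twisted sheaves can be pulled back and pushed forward. Twists add under tensor product, and $0$-twisted sheaves are ordinary sheaves. The homomorphisms between two $\alpha$-twisted sheaves are a $k$-form of the space of homomorphisms between the underlying sheaves.
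\item The cohomology groups of an $\alpha$-twisted sheaf are $\alpha$-twisted vector spaces. The dimensions of such spaces are exactly the nonnegative multiples of $\ind(\alpha)$.
\item A vector bundle on $Y_{k^s}$ that has only scalar endomorphisms and is isomorphic to its Galois conjugates underlies a $\gamma$-twisted bundle, for a unique $\gamma\in\Br(k)$. For line bundles, $\gamma$ is given by $\delta_Y$; this fixes our sign convention.
\item If $\VV$ is an $\alpha$-twisted vector bundle, then $\bP(\VV)$ descends to a $Y$-scheme, on which $\OO(1)$ is $\alpha$-twisted. The Severi--Brauer varieties of class $\alpha$ are the $\bP(W)$, where $W$ is a nonzero $\alpha$-twisted vector space.
\end{enumerate}
In particular, $Y$ splits $\alpha$ if and only if it carries an $\alpha$-twisted line bundle.

\begin{lemma}\label{lem:necessary}
Let $Y$ be a curve of genus $g$ over a field $k$.
\begin{enumerate}
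\item[{\em (1)}] If $Y$ has an $\alpha$-twisted line bundle of degree $d$, then $\ind(\alpha)\mid\ind(Y)\mid 2g-2$ and $\ind(\alpha)\mid d+1-g$.
\item[{\em (2)}] If $Y$ splits every element of a subgroup $B\subset\Br(k)$, then $|(g-1)B|\leq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply (T2) to the restrictions of the line bundle to closed points, and to its Euler characteristic.

(2) Let $\alpha\in B$ satisfy $(g-1)\alpha\neq 0$, and let $2^e$ be the exact power of $2$ dividing $g-1$. The order of $\alpha$ divides $2g-2$ but not $g-1$, so it is divisible by $2^{e+1}$. By (1), every $\alpha$-twisted line bundle has degree congruent to $2^e$ modulo $2^{e+1}$. If $\alpha'$ is a second such class, a tensor product gives an $(\alpha+\alpha')$-twisted line bundle of degree divisible by $2^{e+1}$. Hence $(g-1)(\alpha+\alpha')=0$. Since $(g-1)B$ is killed by $2$, we get $(g-1)\alpha=(g-1)\alpha'$.
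\end{proof}

\begin{lemma}\label{lem:projection}
Let $X$ be a Severi--Brauer variety of class $\alpha$ and dimension $r$ over an infinite field $k$. Let $\HH$ be a very ample $\alpha$-twisted line bundle on a curve $Y$. Suppose that $h^0(\HH)=r+1$, or that $h^0(\HH)\geq r+1\geq 4$. Then $Y$ embeds in $X$ as a nondegenerate curve, with $\OO(1)$ restricting to $\HH$.
\end{lemma}

\begin{proof}
Write $X=\bP(W)$. Geometrically, the injections $W\to H^0(Y,\HH)$ whose image is a very ample linear system form an open subset of the space of all linear maps. This subset is nonempty, by generic projection \cite[IV.3.5]{hartshorne}. By (T1) it contains a map defined over $k$, and the corresponding embedding descends.
\end{proof}

\subsection{Bisections of twisted ruled surfaces}

\begin{lemma}\label{lem:very-ample}
Let $C$ be a curve over an algebraically closed field. Let $\pi\colon R\to C$ be the blow-up of a $\bP^1$-bundle at finitely many distinct points, possibly none. Let $\MM$ be a line bundle on $R$ with positive degree on each component of each fiber. Suppose that $\pi_*\MM$ has a subsheaf $\EE$ of the same rank with $H^1(C,\EE(-D))=0$ for all effective divisors $D$ of degree $2$. Then $\MM$ is very ample.
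\end{lemma}

\begin{proof}
The fibers are nodal trees of smooth rational curves. On each of them, $\MM$ is very ample and has no $H^1$. Hence $R$ embeds in $\bP(\pi_*\MM)$, with $\OO(1)$ restricting to $\MM$. As $\pi_*\MM/\EE$ is torsion, $H^1(C,(\pi_*\MM)(-D))=0$. So every section of $\OO(1)$ over the preimage of $D$ extends to $\bP(\pi_*\MM)$. Every subscheme of length $2$ lies over some $D$, and is therefore separated by $\OO(1)$.
\end{proof}

Now let $C$ be a curve of genus $g_C$ over an infinite field $k$. Let $\VV$ be an $\alpha$-twisted bundle of rank $2$ on $C$, and let $\LL$ be an ordinary line bundle of degree $\ell>0$. Let $\pi\colon R=\bP(\VV)\to C$ be the projection, and put
\begin{equation}\label{eq:bisection}
\MM=\omega_{R/C}^{-1}\otimes\pi^*\LL,\qquad
\EE=\pi_*\MM=\Sym^2\VV\otimes(\det\VV)^{-1}\otimes\LL.
\end{equation}
The line bundle $\MM$ is untwisted. We call the members of $|\MM|$ the \emph{bisections} attached to $(\VV,\LL)$.

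\begin{lemma}\label{lem:bisection}
A smooth bisection $Y$ is a curve of genus $2g_C-1+\ell$, of degree $2$ over $C$. It splits $\alpha$, and the $\alpha$-twisted line bundle $\HH=\OO(1)|_Y$ satisfies $H^i(Y,\HH)\cong H^i(C,\VV)$ for all $i$.
\end{lemma}

\begin{proof}
We have $H^1(R,\MM^{-1})=H^0(C,\LL^{-1})=0$, so $Y$ is geometrically connected. By adjunction, $\omega_Y$ is the pullback of $\omega_C\otimes\LL$, which gives the genus. The kernel $\OO(1)\otimes\MM^{-1}$ of $\OO(1)\to\HH$ has degree $-1$ on the fibers of $\pi$, so all its cohomology vanishes.
\end{proof}

\begin{lemma}\label{lem:smooth}
Suppose that $g_C=1$ and that $\VV$ is semistable of degree $m$. Let $Y$ be a general bisection.
\begin{enumerate}
\item[{\em (1)}] If $\ell\geq 3$, then $Y$ is smooth. If $m\geq 5$, then $\OO(1)$ is very ample.
\end{enumerate}
Suppose in addition that, geometrically, $\VV\cong\NN_1\oplus\NN_2$ for non-isomorphic line bundles $\NN_1,\NN_2$.
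\begin{enumerate}
\item[{\em (2)}] If $\ell=2$, then $Y$ is smooth.
\item[{\em (3)}] If $m=4$, $\ell\geq 2$, and $\LL$ is geometrically isomorphic to neither $\NN_i$, then $\OO(1)|_Y$ is very ample.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Let $D$ denote an effective divisor of degree $2$ on $C$.

(1) The bundle $\EE$ is a quotient of $\VV\otimes\VV^\vee\otimes\LL$. By Serre duality, $H^1(\EE(-D))$ is thus a quotient of the dual of $\Hom(\VV\otimes\LL(-D),\VV)$, which vanishes by semistability if $\ell\geq 3$. Similarly, $H^1(\VV(-D))=0$ if $m\geq 5$. Apply Lemma~\ref{lem:very-ample} and Bertini's theorem.

(2) We have $\EE=\LL_{-1}\oplus\LL_0\oplus\LL_1$, where $\LL_j=\LL\otimes\NN_1^j\otimes\NN_2^{-j}$ has degree $2$. Let $x\in C$, let $F=\pi^{-1}(x)$, and let $y\in F$. Since $H^1(\EE(-x))=0$, the map $H^0(\MM)\to H^0(\MM|_F)$ is surjective. So being singular at $y$ imposes at least two linear conditions on a bisection. It imposes three if some section of $\MM(-F)$ does not vanish at $y$.

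The image of $H^0(\MM(-F))$ in $H^0(\MM(-F)|_F)=\EE(-x)|_x$ is the sum of the lines $\LL_j(-x)|_x$ for which $\LL_j\not\cong\OO(2x)$. This image is nonzero for all $x$, because $\LL_0\not\cong\LL_1$. It is the whole space for all but finitely many $x$. Hence all but finitely many points $y\in R$ impose three conditions, and the singular bisections have positive codimension.

(3) Let $\Sigma_i\subset R$ be the section given by $\VV\to\NN_i$. We claim that $\OO(1)$ separates a subscheme $Z\subset R$ of length $2$, unless $Z\subset\Sigma_i$ and $\pi(Z)\in|\NN_i|$ for some $i$.

As $\VV$ is globally generated, we may assume that $Z$ lies in no fiber. Then $Z$ maps isomorphically onto some $D$. If $D$ lies in neither $|\NN_i|$, then $H^0(\VV)\to\VV|_D$ is surjective and $Z$ is separated. Suppose, say, that $D\in|\NN_1|$. Then $H^0(\NN_2)\to\NN_2|_D$ is surjective, so $H^0(\NN_2)$ maps onto the kernel of $\OO(1)|_Z\to\OO(1)|_{Z\cap\Sigma_1}$. If $Z\not\subset\Sigma_1$, then $Z\cap\Sigma_1$ has length at most $1$, and $H^0(\NN_1)$ maps onto $\OO(1)|_{Z\cap\Sigma_1}$. This proves the claim.

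Restriction to $\Sigma_1$ is the projection of $\EE$ onto its summand $\LL\otimes\NN_1\otimes\NN_2^{-1}$. So $Y\cap\Sigma_1$ is a general member of a complete linear system of dimension $\ell-1$. The members that contain a divisor in $|\NN_1|$ form the image of $|\NN_1|\times|\LL\otimes\NN_2^{-1}|$. This product is empty if $\ell=2$, and has dimension $\ell-2$ otherwise. The same holds for $\Sigma_2$, so $Y$ contains none of the exceptional subschemes $Z$.
\end{proof}

\section{Genus \texorpdfstring{$1$}{1} curves with prescribed obstruction classes}\label{sec:genus-one}

This section proves the arithmetic input for all our results.

\begin{theorem}\label{thm:key}
Let $k$ be a global field, let $K/k$ be a separable quadratic extension, and let $N\geq 2$. Let $\gamma_1,\dots,\gamma_7\in\Br(k)[N]$, and let $\beta\in\Br(K)[N]$ be supported at finite places that are ramified over $k$. Then there is a genus $1$ curve $C$ over $k$, with Jacobian $E$, such that:
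\begin{enumerate}
\item[{\em (1)}] $C$ has a line bundle of degree $N$;
\item[{\em (2)}] there are $P_1,\dots,P_7\in E(k)$ with $\delta_C(P_i)=\gamma_i$;
\item[{\em (3)}] there is $Q\in E(K)\smallsetminus E(k)$ with $\delta_{C_K}(Q)=\beta$.
\end{enumerate}
\end{theorem}

\subsection{Preliminaries on arithmetic duality}

Let $E$ be an elliptic curve over a field $F$. We use fppf cohomology, so $N$ may be divisible by the characteristic. For an $E$-torsor $C$, we have $\Pic^0_{C/F}=E$, and $\Pic^N_{C/F}$ is the pushout of $C$ along multiplication by $N$. Therefore $H^1(F,E[N])$ classifies pairs $(C,D)$, where $C$ is an $E$-torsor and $D\in\Pic^N_{C/F}(F)$; compare \cite{oneil}. Adding the Kummer class of $P\in E(F)$ preserves $C$ and changes $D$ by $\pm P$.

\begin{theorem}[Tate, Poitou, Shatz, Milne, Gonz\'alez-Avil\'es]\label{thm:duality}
Let $E$ be an elliptic curve over a global field $k$, and let $N\geq 1$. Let $\langle\ ,\ \rangle_v$ be the pairing on the locally compact group $H^1(k_v,E[N])$ given by the cup product, the Weil pairing, and $\inv_v$.
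\begin{enumerate}
\item[{\em (1)}] The Kummer map identifies the compact group $E(k_v)/NE(k_v)$ with an open subgroup $W_v$ of $H^1(k_v,E[N])$, which is its own annihilator.
\item[{\em (2)}] Let $\mathbf H$ be the restricted product of the $H^1(k_v,E[N])$ with respect to the $W_v$. The pairing $\sum_v\langle\ ,\ \rangle_v$ identifies $\mathbf H$ with its Pontryagin dual, and the image of $H^1(k,E[N])$ in $\mathbf H$ is its own annihilator.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[I.3.4, I.4.10, III.6.10, III.7.8]{milne}, \cite[4.11]{GA}, and \cite{cesnavicius}. The results are assembled in this form in \cite[\S4]{PR}.
\end{proof}

\subsection{Approximation away from one inert place}

The first lemma is a form of the injectivity of the descent map, familiar for prime level from \cite{SS}. Its last step is the argument of \cite[Lemma 4.10]{AAS}, written with cocycles.

\begin{lemma}\label{lem:cocycle}
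Let $M$ be a $\Gamma_k$-module that is free of rank $2$ over $\bZ/N\bZ$. Let $K/k$ be a finite Galois extension such that the image of $\Gamma_K$ in $\GL(M)$ contains $\SL(M)$. Let $\varphi\colon M\to\bZ/N\bZ$ be a surjection, with stabilizer $\Gamma_\varphi\subset\Gamma_k$. If a cocycle $x\colon\Gamma_k\to M$ satisfies $\varphi(x(\sigma))=0$ for all $\sigma\in\Gamma_\varphi\cap\Gamma_K$, then $x$ is a coboundary.
\end{lemma}

\begin{proof}
Let $\Delta\subset\Gamma_K$ be the subgroup acting with determinant $1$. It is normal in $\Gamma_k$ and maps onto $\SL(M)$, so $M^\Delta=0$. By inflation-restriction, it suffices to show that $x|_\Delta$ is a coboundary.

The group $\Delta$ acts transitively on the surjections $M\to\bZ/N\bZ$, and
\[
x(\tau\sigma\tau^{-1})=\tau x(\sigma)+(1-\tau\sigma\tau^{-1})x(\tau).
\]
Hence $\varphi'(x(\sigma))=0$ for every surjection $\varphi'$ and every $\sigma\in\Delta$ that fixes $\varphi'$. In particular, $x$ vanishes on $\Delta_0=\ker(\Delta\to\SL(M))$.

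Choose a basis $e_1,e_2$ of $M$. Choose $\tau_1,\tau_2\in\Delta$ such that $\tau_i$ sends $e_i$ to $e_1+e_2$ and fixes the other basis vector. Then $\tau_i$ fixes the $i$th coordinate function, so $x(\tau_1)=ae_2$ and $x(\tau_2)=be_1$ for some $a,b$. Thus $x$ agrees with the coboundary of $ae_1+be_2$ on $\tau_1$, $\tau_2$, and $\Delta_0$. These generate $\Delta$.
\end{proof}

\begin{proposition}\label{prop:approximation}
Let $K/k$ be a separable quadratic extension of global fields, and let $E$ be an elliptic curve over $k$. Let $N'$ be the largest divisor of $N$ that is invertible in $k$, and let $M=E[N'](k^s)$. Assume:
\begin{itemize}
\item[{\em (i)}] the image of $\Gamma_K$ in $\GL(M)$ contains $\SL(M)$;
\item[{\em (ii)}] if $k$ has characteristic $p>0$, then $E[p](k^s)=0$.
\end{itemize}
Let $S$ be a finite set of places. For $v\in S$, let $\xi_v\in H^1(k_v,E[N])$, and let $U_v$ be an open subgroup of $H^1(k_v,E[N])$. Then there are a finite place $w\notin S$, inert in $K$, and a class $\xi\in H^1(k,E[N])$ whose localization lies in $\xi_v+U_v$ for $v\in S$ and in $W_v$ for $v\notin S\cup\{w\}$.
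\end{proposition}

\begin{proof}
Regard $H^1(k,M)$ as a direct summand of $H^1(k,E[N])$. Let $\Sel$ be the group of $x\in H^1(k,M)$ with $x_v\in W_v$ for all $v\notin S$. Its elements are unramified outside a fixed finite set, so it is finite \cite[I.4.15]{milne}. Define
\[
\lambda\colon\Sel\longrightarrow\tfrac1{N'}\bZ/\bZ\cong\bZ/N'\bZ,\qquad \lambda(x)=\sum_{v\in S}\langle\xi_v,x_v\rangle_v.
\]
Fix a surjection $\varphi\colon M\to\bZ/N'\bZ$, and represent each element of $\Sel$ by a cocycle. The rule $\Phi(\sigma)(x)=\varphi(x(\sigma))$ does not depend on the cocycles, and defines a homomorphism
\[
\Phi\colon\Gamma_\varphi\longrightarrow\Hom(\Sel,\bZ/N'\bZ).
\]
By Lemma~\ref{lem:cocycle}, no nonzero $x$ is killed by all of $\Phi(\Gamma_\varphi\cap\Gamma_K)$. So $\Phi$ is already surjective on $\Gamma_\varphi\cap\Gamma_K$. By (i), $\Gamma_K$ is transitive on the surjections $M\to\bZ/N'\bZ$, whence $\Gamma_\varphi\not\subset\Gamma_K$. It follows that $\Phi(\sigma)=\lambda$ for some $\sigma\in\Gamma_\varphi\smallsetminus\Gamma_K$.

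Take a finite Galois extension of $k$ containing $K$, through which the action on $M$ and the chosen cocycles factor. By Chebotarev's theorem, $\sigma$ acts on this extension as a Frobenius element above some unramified finite place $w\notin S$. This place is inert in $K$. If $x\in\Sel$ and $x_w=0$, then $x(\sigma)\in(\sigma-1)M\subset\ker\varphi$, and so $\lambda(x)=0$.

Let $A\subset\mathbf H$ be the sum of the image of $H^1(k,E[N])$ and the subgroup
\[
\prod_{v\in S}U_v\times H^1(k_w,E[N])\times\prod_{v\notin S\cup\{w\}}W_v.
\]
We must show that $A$ contains the family $(\xi_v)_{v\in S}$, extended by zero. Since $A$ is open, it is closed, so it suffices to show that this family is orthogonal to $A^\perp$. By Theorem~\ref{thm:duality}, an element of $A^\perp$ comes from a class $x\in H^1(k,E[N])$ with $x_w=0$ and $x_v\in W_v$ for $v\notin S$.

In characteristic $p>0$, the $p$-primary part of $x$ is a torsor under $E[N/N']$ with a $k_w$-point. This torsor is a finite $k$-scheme and $k_w/k$ is separable, so it has a $k^s$-point. By (ii) this point is unique, hence rational, and the torsor is trivial. Thus $x\in\Sel$ in every characteristic, and $\lambda(x)=0$ as required.
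\end{proof}

\subsection{Twists of Tate curves}

Let $F$ be a nonarchimedean local field with normalized valuation $v$, and let $q\in F^\times$ have valuation $e>0$. We also allow $F=\bR$, with $0<q<1$ and $e=2$. Let $E_q$ be the Tate curve, so that $E_q(F)=F^\times/q^\bZ$; see \cite[Chapter V]{silverman}. Define a continuous surjection
\[
\psi\colon E_q(F)\longrightarrow\tfrac1e\bZ/\bZ
\]
by $\psi(u)=v(u)/e$ in the nonarchimedean case, and by the sign of $u$ in the real case. The next lemma is an explicit instance of the duality theorems of Tate and Lichtenbaum \cite{lichtenbaum}.

\begin{lemma}\label{lem:tate}
There is an $E_q$-torsor $C$ over $F$, with a line bundle of degree $e$, such that $\inv\circ\,\delta_C=\psi$ on $E_q(F)$.
\end{lemma}

\begin{proof}
Let $F'/F$ be the unramified extension of degree $e$, or $\bC/\bR$. Let $\sigma$ be the Frobenius, or complex conjugation. Choose $a\in F'$ of norm $q$. The field $F'(E_q)$ consists of the $q$-periodic meromorphic functions on $\Gm$ over $F'$; see \cite{roquette}.

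For a meromorphic function $h$, put $(\tau h)(z)=h^\sigma(z/a)$, where $\sigma$ acts on coefficients. Then $(\tau^eh)(z)=h(z/q)$. So $\tau$ defines a descent datum on $(E_q)_{F'}$, which differs from the standard one by a translation. The descended curve $C$ is an $E_q$-torsor with an $F'$-point, hence with a line bundle of degree $e$.

The function $\theta(z)=(1-z)\prod_{i\geq1}(1-q^iz)(1-q^i/z)$ has simple zeros exactly on $q^\bZ$, and satisfies $\theta(qz)=-\theta(z)/z$. For $u\in F^\times$, put $h(z)=\theta(z/u)/\theta(z)$, so that $h(qz)=uh(z)$. The point $u\in\Pic^0_{C/F}(F)$ is the class of the divisor $D=(u)-(1)$ on $C_{F'}$. The function $f=\tau h/h$ is $q$-periodic, has divisor $\tau D-D$, and satisfies
\[
f\cdot\tau f\cdots\tau^{e-1}f=\tau^eh/h=u^{-1}.
\]
Hence $\delta_C(u)$ is the class of the cyclic algebra $(F'/F,\sigma,u)$, up to a sign independent of $u$. This algebra has invariant $\psi(u)$. If necessary, we correct the sign by passing to the inverse torsor.
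\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $S$ be the set of places of $k$ that lie in the support of some $\gamma_i$ or below the support of $\beta$. If $S$ contains a real place, then $N$ is even. Let $N'$ be as in Proposition~\ref{prop:approximation}.

\emph{Step 1: a rational parameter space.} A point $(p_0,\dots,p_6,Q)$ of $(\bP^2)^7\times\Res_{K/k}\bP^2$ determines nine geometric points of the plane, namely the $p_i$ and the two conjugates $Q',Q''$ of $Q$. Let $T$ be the open subset where these are distinct and lie on a unique cubic, which is smooth. Over $T$, this cubic is an elliptic curve $E$ with origin $p_0$. Put $P_i=p_i$ for $1\leq i\leq 6$, and define $P_7$ by $\OO_E(1)\cong\OO_E(2p_0+P_7)$.

Conversely, let $E$ be an elliptic curve over a field $F\supset k$, with points $P_1,\dots,P_7\in E(F)$ and $Q\in E(K\otimes_kF)$. Suppose that
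\begin{equation}\label{eq:generic}
0,P_1,\dots,P_6,Q',Q''\text{ are distinct},\qquad P_1+\dots+P_6+Q'+Q''\neq 3P_7.
\end{equation}
Embed $E$ in $\bP^2$ by $|2(0)+(P_7)|$. By \eqref{eq:generic}, no other cubic passes through the nine points, so these data come from $T(F)$. If $F=k_v$, then \eqref{eq:generic} can always be achieved by an arbitrarily small change of the points. Being smooth and $k$-rational, $T$ satisfies weak approximation.

\emph{Step 2: local conditions.} Choose distinct finite places $v_0$ and $v_p$, one for each prime $p\mid N'$. We take them outside $S$, prime to $N'$, and split in $K$. We also require the residue field at $v_p$ to have cardinality $c_p\geq p^2$.

The norm map $\bF_{p^2}^\times\to\bF_p^\times$ has fibers of size $p+1>2$. So there is an integer $a_p$ such that $t^2-a_pt+c_p$ is irreducible modulo $p$. We may take $0\leq a_p<2p$, with $a_p$ prime to $c_p$. By Deuring's theorem \cite[Theorem 4.1]{waterhouse}, some elliptic curve over $\bF_{c_p}$ has Frobenius trace $a_p$. Impose the following conditions on points of $T(k_v)$.
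\begin{itemize}
\item[(A)] For $v\in S$: there is an isomorphism $E\cong E_q$, with $v(q)=N$ if $v$ is finite and $0<q<1$ if $v$ is real, under which
\[
\psi(P_i)=\inv_v(\gamma_i)\ \text{ for all }i,\qquad \psi(\Tr_{K_u/k_v}Q)=\inv_u(\beta)\ \text{ for all }u\mid v.
\]
\item[(B)] For $v=v_0$: we have $E\cong E_q$ with $v(q)=1$.
\item[(C)] For $v=v_p$: the curve $E$ has good reduction, with Frobenius trace $a_p$.
\end{itemize}

These conditions are open. This is clear for (C). At a real place, (A) says that $E(\bR)$ is disconnected and that the points lie on given components. At a finite place, $q$ is a continuous function of $j(E)$. Since $j(E)\neq0,1728$, isomorphisms between curves with equal $j$-invariant form an \'etale double cover of the base. So an isomorphism $E\cong E_q$ extends continuously to nearby parameters. Finally, the values of $\psi$ partition the pairs $(q,P)$, with $v(q)=N$ and $P\in E_q(k_v)$, into finitely many compact sets. These sets are therefore open.

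The conditions can also be satisfied. Only the condition on $Q$ in (A) needs comment. If $\inv_u(\beta)=0$, take the component of $Q$ at $u$ close to the origin. Otherwise $K_u/k_v$ is ramified, so some uniformizer of $k_v$ is a norm, and $\psi\circ\Tr_{K_u/k_v}$ is surjective.

By Step 1, some point of $T(k)$ satisfies all these conditions. It gives $E$ over $k$, points $P_i\in E(k)$, and $Q\in E(K)\smallsetminus E(k)$.

\emph{Step 3: the Galois action.} We check the hypotheses of Proposition~\ref{prop:approximation}. In characteristic $p>0$, a uniformizer of $k_{v_0}$ has no $p$th root in $k_{v_0}^s$, so (B) implies (ii).

Let $G$ be the image of $\Gamma_K$ in $\GL(M)$. By (B), inertia at $v_0$ provides an element $\tau\in G$ with matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in some basis $e_1,e_2$. Let $p\mid N'$, and let $M_p$ be the $p$-primary part of $M$. Some power $\tau_p$ of $\tau$ acts as $\tau$ on $M_p$ and trivially on the other primary parts. By (C), there is $\sigma\in G$ such that $e_1,\sigma e_1$ project to a basis of $M_p$. In this basis, $\tau_p$ and $\sigma\tau_p\sigma^{-1}$ are upper and lower unipotent matrices whose off-diagonal entries are units. They generate $\SL(M_p)$. This proves (i).

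\emph{Step 4: the torsor.} For $v\in S$, let $C_v$ be the $E_{k_v}$-torsor given by (A) and Lemma~\ref{lem:tate}. Let $D_v$ be the class of a line bundle of degree $N$ on $C_v$, and let $\xi_v$ be the class of $(C_v,D_v)$. Let $U_v\subset W_v$ be the Kummer image of $\ker\psi$, which is open. Proposition~\ref{prop:approximation} gives a place $w$ and a class $\xi$, corresponding to a pair $(C,D)$ over $k$. Consider the classes
\[
\delta_C(D)\in\Br(k),\qquad \delta_C(P_i)-\gamma_i\in\Br(k),\qquad \delta_{C_K}(Q)-\beta\in\Br(K).
\]

For $v\in S$, we have $C_{k_v}\cong C_v$ as torsors, and $D$ differs from $D_v$ by an element of $\ker\psi$. Corestriction preserves local invariants, so by (A) all these classes vanish at the places over $v$. For $v\notin S\cup\{w\}$, they vanish at the places over $v$ because $C(k_v)\neq\emptyset$. Both $k$ and $K$ have only one place over $w$. By reciprocity, the classes vanish there too, so they are zero. By \eqref{eq:delta}, $D$ is then the class of a line bundle on $C$.
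\end{proof}

As a first consequence, we recover \cite[Theorem 1.2]{AAS}, with control of the index.

\begin{corollary}\label{cor:genus-one}
Let $k$ be a global field and let $\alpha\in\Br(k)$ have index $n$. There is a genus $1$ curve of index $n$ over $k$ that has $\alpha$-twisted line bundles of all degrees in $n\bZ$. It embeds as a twisted elliptic normal curve in every Severi--Brauer variety of class $\alpha$ and dimension at least $2$.
\end{corollary}

\begin{proof}
If $n=1$, take any elliptic curve. Otherwise, apply Theorem~\ref{thm:key} with $N=n$, $\gamma_1=\alpha$, and the other classes zero. Tensor $P_1$ with powers of the line bundle of degree $n$, and use Lemmas~\ref{lem:necessary} and~\ref{lem:projection}.
\end{proof}

\section{Proof of Theorem~\ref{thm:embedded}}\label{sec:embedded}

In this section, $k$ is a global field and $\alpha\in\Br(k)$ has index $n$. Put $N=n$ if $n$ is odd, and $N=n/2$ if $n$ is even. Thus $n\mid 2g-2$ if and only if $N\mid g-1$.

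\subsection{Twisted bundles of rank \texorpdfstring{$2$}{2}}

\begin{proposition}\label{prop:bundles}
There are a genus $1$ curve $C$ over $k$, a line bundle $\LL_C$ of degree $N$ on $C$, and, for each $m\in n\bZ$, a semistable $\alpha$-twisted bundle $\VV_m$ of rank $2$ and degree $m$ on $C$, with the following properties.
\begin{enumerate}
\item[{\em (1)}] $C$ has $31$ pairwise disjoint, geometrically reduced, effective divisors of degree $N$.
\item[{\em (2)}] Geometrically, $\VV_0$ is a sum of two line bundles of degree $0$. The surface $\bP(\VV_0)$ has a closed subscheme $\Sigma$ that is finite \'etale of degree $n/N$ over $C$.
\item[{\em (3)}] If $n\geq 4$ is even, then each $\VV_m$ is geometrically a sum of two non-isomorphic line bundles, neither of which is a power of $\LL_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $N\geq 2$, then (1) is automatic: take general members of $|\LL_C|$. If $N=1$, let $C$ be an elliptic curve with at least $31$ rational points, for example a general Weierstrass cubic through $(0,0)$. In that case, the bundles $P$ and $Q$ below are taken to be trivial.

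Suppose that $n$ is odd. For $n>1$, Corollary~\ref{cor:genus-one} gives $C$, $\LL_C$, and an $\alpha$-twisted line bundle $P$ of degree $0$. For $m$ even, put $\VV_m=(P\otimes\LL_C^{m/2n})^{\oplus2}$. Then $\bP(\VV_0)=C\times\bP^1$, and (2) holds.

For $m$ odd, put $\Lambda=P^2\otimes\LL_C^{m/n}$. Choose a line bundle $\NN$ of degree $(m-1)/2$ on $C_{k^s}$. The nonsplit extension of $\Lambda\otimes\NN^{-1}$ by $\NN$ is stable. By Atiyah \cite{atiyah}, it is the only stable bundle of rank $2$ with determinant $\Lambda$. It is therefore isomorphic to its Galois conjugates, and by (T3) it underlies a $\gamma$-twisted bundle $\VV_m$ for some $\gamma$. Taking determinants gives $2\gamma=2\alpha$. Since $\chi(\VV_m)=m$, (T2) gives $m\gamma=0=m\alpha$. As $m$ is odd, $\gamma=\alpha$.

Suppose that $n$ is even. Choose a separable quadratic extension $K/k$ that is ramified at the finite places in the support of $\alpha$, and complex at the real ones. Then $\beta=\alpha_K$ is killed by $N$ and is supported at finite ramified places. For $n\geq 4$, take $C$, $\LL_C$, and $Q$ from Theorem~\ref{thm:key}, and view $Q$ as a $\beta$-twisted line bundle on $C_K$. Let $\nu\colon C_K\to C$ be the projection, and put
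\[
\VV_m=\nu_*Q\otimes\LL_C^{m/n}.
\]
Geometrically, this is the sum of the two conjugates of $Q\otimes\LL_C^{m/n}$, each of degree $m/2$. The two summands of $\VV_0$ define disjoint conjugate sections of $\bP(\VV_0)$, and we let $\Sigma$ be their union. If $n\geq 4$, the summands are not isomorphic, because $Q$ is not $k$-rational. They are not powers of $\LL_C$, because $\beta$ has corestriction $2\alpha\neq0$ and so is nonzero.
\end{proof}

\subsection{Nonspecial curves}

\begin{proposition}\label{prop:nonspecial}
Let $g\geq 0$ and $m\geq 4$ satisfy $n\mid 2g-2$ and $n\mid m$. There is a curve $Y$ of genus $g$ over $k$ with a very ample $\alpha$-twisted line bundle $\HH$ such that $h^0(\HH)=m$ and $h^1(\HH)=0$. If $n=2$, then $Y$ can be chosen to be a double cover of $\bP^1$.
\end{proposition}

\begin{proof}
First let $n\leq 2$. We use bisections over $\bP^1$, with $\LL=\OO(g+1)$. If $m$ is even, take $\VV=W\otimes\OO(m/2-1)$, where $W$ is an $\alpha$-twisted vector space of dimension $2$. If $m$ is odd, then $\alpha=0$. In that case, for $g=0$ we simply take $(Y,\HH)=(\bP^1,\OO(m-1))$, and for $g\geq1$ we take $\VV=\OO((m-3)/2)\oplus\OO((m-1)/2)$.

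For both choices of $\VV$, the bundles $\VV$ and $\EE$ of \eqref{eq:bisection} are geometrically sums of line bundles of positive degree, and $h^0(\VV)=m$. By Lemma~\ref{lem:very-ample}, $\OO(1)$ and $\MM$ are very ample. Bertini's theorem and Lemma~\ref{lem:bisection} give the result.

Now let $n\geq 3$, so that $g\geq 1$. For $g=1$, use Corollary~\ref{cor:genus-one}. For $g\geq2$, let $Y$ be a general bisection attached to $(\VV_m,\LL_C^{(g-1)/N})$, and let $\HH=\OO(1)|_Y$. If $n$ is odd, then $g-1\geq 3$ and $m\geq 5$. If $n$ is even, then $g-1\geq 2$ and Proposition~\ref{prop:bundles}(3) applies. In either case, Lemma~\ref{lem:smooth} shows that $Y$ is smooth and $\HH$ is very ample. Since $\VV_m$ is semistable of positive degree, $h^0(\VV_m)=m$ and $h^1(\VV_m)=0$. We conclude by Lemma~\ref{lem:bisection}.
\end{proof}

\subsection{Curves of large genus}

\begin{lemma}\label{lem:numerical}
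Let $\rho\geq n$, $g>185\rho$, and $d>0$ be integers with $d^2\geq 3600\rho g$. Suppose that $n\mid 2g-2$ and $n\mid d+1-g$. Then there are an even integer $a\geq 6$, multiples $\ell,b$ of $N$, and integers $e_1,\dots,e_{31}$ with $0\leq e_i<a/2$, such that
\begin{gather}
g-1=(a-1)\ell-n\sum_i\binom{e_i}{2},\qquad d=3\ell+ab-n\sum_ie_i,\label{eq:numerical}\\
\ell\geq N\sum_ie_i+3,\qquad b\geq 34\rho.\label{eq:inequalities}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mu\geq 1$ be the largest integer with $185\rho\mu^2\leq g-1$. Then $g-1\leq 740\rho\mu^2$ and $d\geq 800\rho\mu$. Put $a=4\mu+2$. For $\ell\equiv g-1\pmod n$, we have $N\mid\ell$, and the numbers
\[
U=\frac{(a-1)\ell-(g-1)}{n}-14\mu(\mu-1)\qquad\text{and}\qquad U'=\frac{d-3\ell}{n}+28\mu
\]
are integers, by the divisibility assumptions. Increasing $\ell$ by $n$ increases $U$ by $4\mu+1$. So we can choose $\ell$ with $6\mu^2\leq U\leq 10\mu^2$.

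Since $6\mu\geq a-1$, there are integers $y_1,y_2,y_3\in[0,2\mu]$ such that $a$ divides $U'+\sum y_j$. Put $b=n(U'+\sum y_j)/a$. The integer $U-\sum\binom{y_j}2$ lies in $[0,10\mu^2]$. Divide it by $\mu^2$ and apply Lagrange's four-square theorem to the remainder. This writes it as $x_1^2+\dots+x_{14}^2$ with $0\leq x_j\leq\mu$.

Let the $e_i$ be the $28$ numbers $\mu\pm x_j$ and the three numbers $y_j$. They lie in $[0,2\mu]$. Since
\[
\binom{\mu+x}2+\binom{\mu-x}2=\mu(\mu-1)+x^2,
\]
we have $\sum\binom{e_i}2=14\mu(\mu-1)+U\leq 24\mu^2$ and $\sum e_i=28\mu+\sum y_j\leq 34\mu$. This gives \eqref{eq:numerical}.

As $4\mu\leq a-1\leq 5\mu$, the first equation in \eqref{eq:numerical} yields $37\rho\mu\leq\ell\leq191\rho\mu$. The lower bound gives the first inequality in \eqref{eq:inequalities}. The upper bound gives $ab\geq d-3\ell\geq 227\rho\mu$, and $a\leq 6\mu$ gives the second.
\end{proof}

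\begin{proposition}\label{prop:special}
Under the assumptions of Lemma~\ref{lem:numerical}, there is a curve of genus $g$ over $k$ with a very ample $\alpha$-twisted line bundle of degree $d$ for which $h^0\geq\rho$.
\end{proposition}

\begin{proof}
Take $C$, $\LL_C$, $\VV_0$, $\Sigma$, and divisors $D_1,\dots,D_{31}$ as in Proposition~\ref{prop:bundles}. Take $a,\ell,b,e_i$ as in Lemma~\ref{lem:numerical}, and discard the indices $i$ with $e_i=0$. Put $R_0=\bP(\VV_0)$. The preimage $Z_i$ of $D_i$ in $\Sigma$ is an \'etale $k$-scheme of degree $n$, and each geometric fiber of $R_0\to C$ contains at most two points of $\bigcup Z_i$.

Let $\pi\colon R\to C$ be the blow-up of $R_0$ along $\bigcup Z_i$, and let $E_i$ be the exceptional divisor over $Z_i$. Omitting pullbacks from the notation, put
\[
\MM=\omega_{R_0/C}^{-a/2}\otimes\LL_C^{\ell/N}\Bigl(-\sum e_iE_i\Bigr),\qquad
\HH=\OO(1)\otimes\omega_{R_0/C}^{-1}\otimes\LL_C^{b/N}\Bigl(-\sum E_i\Bigr).
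\]
Then $\MM$ is untwisted and $\HH$ is $\alpha$-twisted. Their degrees on a fiber are $a$ and $3$. Since $0<2e_i<a$, both have positive degree on every component of every geometric fiber.

The divisors $\pi^*D_i-E_i$ are effective. Hence $\pi_*\MM$ contains the subsheaf of full rank
\[
\Sym^a\VV_0\otimes(\det\VV_0)^{-a/2}\otimes\LL_C^{\ell/N}\Bigl(-\sum e_iD_i\Bigr).
\]
Geometrically, this is a sum of line bundles of degree $\ell-N\sum e_i\geq 3$. In the same way, $\pi_*\HH$ geometrically contains a sum of four line bundles of degree at least $b-31N\geq 3\rho$. By Lemma~\ref{lem:very-ample}, $\MM$ and $\HH$ are very ample. Moreover, $h^0(R,\HH)\geq\rho$.

By Bertini's theorem, a general member $Y\in|\MM|$ is a curve. Let $\eta$ and $F$ be the geometric numerical classes of $\OO(1)$ and of a fiber. Then $\eta^2=F^2=0$, $\eta\cdot F=1$, and $E_i^2=-n$. We have
\[
Y\equiv a\eta+\ell F-\sum e_iE_i,\qquad \HH\equiv3\eta+bF-\sum E_i,\qquad \omega_R\equiv-2\eta+\sum E_i.
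\]
By adjunction and \eqref{eq:numerical}, $Y$ has genus $g$ and $\HH|_Y$ has degree $d$. Finally, $\HH(-Y)$ has negative degree on the general fiber, so $H^0(R,\HH)$ injects into $H^0(Y,\HH|_Y)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:genus} and~\ref{thm:embedded}}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
The two divisibility conditions are necessary by Lemma~\ref{lem:necessary}. Assume that they hold, and let $\alpha$ be the class of $X$. In case (a), apply Proposition~\ref{prop:nonspecial} with $m=d+1-g\geq r+1$. By Riemann--Roch, $\HH$ has degree $d$, and Lemma~\ref{lem:projection} gives the required nonspecial curve.

In case (b), put $\rho=r+1$, which is a multiple of $n$. If $g\leq r$, then $d\geq 2r\geq g+r$. If $r<g\leq185\rho$, then $d^2\geq3600\rho g\geq 4g^2$, so again $d\geq g+r$. In both situations case (a) applies. If $g>185\rho$, use Proposition~\ref{prop:special} and Lemma~\ref{lem:projection}.
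\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
The condition is necessary by \eqref{eq:genus}. Conversely, represent $\alpha$ by a Severi--Brauer variety of dimension $r\geq 3$. Since $\ind(\alpha)\mid r+1$, Theorem~\ref{thm:embedded} applies with $d=g+r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:subgroup}}\label{sec:subgroup}

When there are more than seven classes, we replace Theorem~\ref{thm:key} by the following lemma, which gives no control of the genus.

\begin{lemma}\label{lem:bertini}
Let $k$, $K$, $N$, and $\beta$ be as in Theorem~\ref{thm:key}, and let $\gamma_1,\dots,\gamma_s\in\Br(k)[N]$. There is a curve $C$ over $k$, with a separable closed point of degree dividing $N$, such that $C$ splits every $\gamma_i$ and $C_K$ splits $\beta$.
\end{lemma}

\begin{proof}
Consider the places of $k$ in the support of some $\gamma_i$ or below the support of $\beta$. Choose a separable extension $F/k$ of degree $N$ in which the finite ones are inert and the real ones become totally complex. Then $F$ splits the $\gamma_i$, and $F\otimes_kK$ splits $\beta$.

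Let $X_i$ and $X'$ be Severi--Brauer varieties of positive dimension for $\gamma_i$ and $\beta$. The variety $\prod_iX_i\times\Res_{K/k}X'$ has an $F$-point, whose image is a separable closed point of degree dividing $N$. By Bertini's theorem \cite{AK}, some curve in this variety passes through that point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroup}]
The three conditions are necessary by Lemma~\ref{lem:necessary}. Assume that they hold. If $I=1$, then $B=0$, and any curve of genus $g$ with a rational point will do. So let $I\geq2$, and let $b_1,\dots,b_s$ be a generating set of $B$ of least size.

In each of the two cases below, we choose data $(N,K,\beta,\gamma_1,\dots,\gamma_s)$ depending only on $B$ and $I$. We then let $C$ be the curve given by Theorem~\ref{thm:key} if $s\leq7$, and by Lemma~\ref{lem:bertini} if $s>7$. Put $\ell=g+1-2g_C$. We will have $\ind(C)\mid N\mid g-1$, so $C$ has a line bundle $\LL$ of degree $\ell$. If $s>7$, we may assume that $\ell$ is as large as we like.

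\emph{Case 1: $I\mid g-1$.} Take $N=I$ and $\gamma_i=b_i$. Let $K/k$ be ramified at two chosen finite places, and let $\beta$ be the class with invariants $1/I$ and $-1/I$ above them and $0$ elsewhere. Every curve that maps to $C$ splits $B$. It also splits $\beta$ over $K$, so its index is divisible by $I$. In particular $\ind(C)=I$, which settles the case $g=1$.

Let $g\geq 2$. The curve $C$ has a geometrically reduced effective divisor $D$ of degree $I$, and we take $\LL=\OO((\ell/I)D)$. Whether $g_C=1$ or $\ell$ is large, both $\LL$ and $\LL(-D)$ are globally generated, and their general sections have geometrically reduced divisors. So there is a section $t$ of $\LL$ whose divisor is geometrically reduced and contains $D$. For a general section $t'$ of $\LL$, define $Y$ in the total space of $\LL$ by
\[
y^2+ty+tt'=0.
\]
Above the zeros of $t$, the equation is Eisenstein, so $Y$ is smooth and totally ramified there. Elsewhere, $Y\to C$ is \'etale in characteristic $2$. In other characteristics, the discriminant $t(t-4t')$ has simple zeros. Thus $Y$ is a curve. Its canonical bundle is the pullback of $\omega_C\otimes\LL$, so its genus is $2g_C-1+\ell=g$. The divisor $D$ lifts to $Y$ along $y=0$, so $\ind(Y)=I$.

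\emph{Case 2: $I\nmid g-1$.} Then $I=2N$, and $g-1$ is an odd multiple of $N$. So $NB=(g-1)B$ has order at most $2$. We choose $\alpha\in\Br(k)$ of order $I$ with $NB\subset\{0,N\alpha\}$, as follows. If $NB=0$, any class of order $I$ will do. Otherwise, take the $2$-primary part of some $b\in B$ with $Nb\neq0$, and add a class whose order is the odd part of $I$.

For each $i$, let $\gamma_i$ be the element of $\{b_i,b_i-\alpha\}$ that is killed by $N$. It suffices to find a curve of genus $g$ and index dividing $2N$ that splits $\alpha$ and all the $\gamma_i$. If $N=1$, then the $\gamma_i$ vanish, and Proposition~\ref{prop:nonspecial} provides such a curve.

Let $N\geq 2$. Choose $K$ and $\beta=\alpha_K$ as in the proof of Proposition~\ref{prop:bundles}. Let $Q$ be a $\beta$-twisted line bundle on $C_K$; if $s\leq 7$, we take the one given by Theorem~\ref{thm:key}. Its pushforward $\VV$ to $C$ is $\alpha$-twisted, and is geometrically a sum of two line bundles of equal degree. Let $Y$ be a general bisection attached to $(\VV,\LL)$.

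If $s\leq 7$, then $\ell=g-1\geq2$ and the two summands are not isomorphic, so $Y$ is smooth by Lemma~\ref{lem:smooth}. If $s>7$, the bundle $\EE$ of \eqref{eq:bisection} is geometrically a sum of line bundles of large degree $\ell$, so $Y$ is smooth by Lemma~\ref{lem:very-ample}. By Lemma~\ref{lem:bisection}, $Y$ has genus $g$ and splits $\alpha$. As a double cover of $C$, it splits the $\gamma_i$ and has index dividing $2N$.
\end{proof}

\begin{remark}\label{rem:rank}
For $g=0$ and $g=2$, the condition $|(g-1)B|\leq2$ forces $|B|\leq 2$, so Theorem~\ref{thm:subgroup} holds with no hypothesis on $B$. For any other $g$, choose a prime $p\mid g-1$. Every subgroup $B\cong(\bZ/p\bZ)^s$ of $\Br(k)$ then satisfies the three conditions with $I=p$. If a curve $Y$ of genus $g$ splits $B$, then $B$ is a subquotient of $\Pic_{Y/k}(k)$ by \eqref{eq:delta}. Hence the Jacobian of $Y$ has rank at least $s-2g-1$. Removing the bound on the number of generators in genus $g$ would therefore produce $g$-dimensional Jacobians of unbounded rank over $k$. To our knowledge, no such family is known over any number field.
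\end{remark}

\end{document}
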